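\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gf}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{top}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Defining equations of polygraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
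The polygraphs $Z(n,l)\subset(\CC^2)^{n+l}$ are the subspace arrangements behind Haiman's proofs of the $n!$ and $(n+1)^{n-1}$ theorems. We solve Haiman's problem of finding generators for their ideals, for all $n$ and $l$. We also determine the space of minimal generators, and show that it has the dual of a space of Demailly's invariant jet differentials as a quotient. For $n\geq 2$ the ideal is generated in degrees at most $2n-2$, by polynomials that each involve at most $\sqrt{2n}$ of the last $l$ points. Both bounds are asymptotically sharp.
\end{abstract}
\maketitle

\section{Introduction}

Let $E=\CC^2$ and let $n,l\geq 1$. We write a point of $E^n\times E^l$ as $(p_1,\ldots,p_n,q_1,\ldots,q_l)$, with $p_i=(x_i,y_i)$ and $q_j=(a_j,b_j)$. Let $R$ be the polynomial ring in these coordinates, let $\m$ be its homogeneous maximal ideal, and let $[n]=\{1,\ldots,n\}$. The \emph{polygraph} is the set
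\[
Z(n,l)=\{(p,q)\mid q_j\in\{p_1,\ldots,p_n\}\ \text{for every } j\in[l]\}.
\]
It is a union of $n^l$ linear subspaces, one for each function $[l]\to[n]$. Each of them is an intersection of hyperplanes $a_j=x_i$ and $b_j=y_i$, so $Z(n,l)$ is embedded in the reflection arrangement of $S_{n+l}\times S_{n+l}$. The subject of this paper is its vanishing ideal $I(n,l)\subset R$.

The study of ideals of this kind began with the theorems of Li and Li \cite{li-li} and of Kleitman and Lov\'asz \cite{lovasz}. They found the equations of the configurations of points on a line with a prescribed number of equal members, or with a bounded number of distinct members. Sidman \cite{sidman} carried their results to other reflection arrangements, and Bj\"orner, Peeva and Sidman \cite{bps} gave a common framework for these examples. In all of them the ideal is generated by products of linear forms.

Polygraphs belong to the corresponding theory for points in the plane: the projection of $Z(n,l)$ to $E^l$ consists of the configurations with at most $n$ distinct members. Haiman \cite{haiman1} proved that $R/I(n,l)$ is free over $\CC[y_1,\ldots,y_n]$. He deduced from this the $n!$ theorem and Macdonald positivity, and later the character formula for diagonal harmonics \cite{haiman2}. (The analogous freeness statement fails in higher dimensions \cite{ercan}.) His proof does not produce equations for $Z(n,l)$. The cases that he settled are the following \cite[\S 4]{haiman1}.

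\begin{thm}[Haiman]\label{thm: haiman cases}
The ideal $I(n,1)$ is $\prod_{i}\langle x_i-a_1,\ y_i-b_1\rangle$. The ideal $I(2,l)$ is generated by the $l$ copies of $I(2,1)$ together with the determinants $\det(q_j-p_1,\ q_{j'}-p_1)$.
\end{thm}

If $E$ is replaced by a line, the polygraph is the complete intersection of the $l$ hypersurfaces $\prod_i(x_i-a_j)=0$. For the plane, Haiman remarked that he had no good conjecture for a generating set in general \cite[p.~967]{haiman1}. The problem is recorded again in \cite[\S 3.4]{bps}.

To describe our generators, choose a nonempty set $K\subseteq[l]$ of size $k$, a set $T\subseteq[n]$, and a polynomial $\gamma(x)=\gamma_1x+\cdots+\gamma_{k-1}x^{k-1}$. Let
\[
v_i=y_i-\gamma(x_i),\qquad u_j=b_j-\gamma(a_j)
\]
be the heights of the points above the curve $y=\gamma(x)$, and define
\[
F_{K,T}(\gamma)=\prod_{\substack{j,j'\in K\\ j<j'}}(a_{j'}-a_j)\ \prod_{\substack{i\in T\\ j\in K}}(x_i-a_j)\ \sum_{j\in K}\frac{\prod_{i\notin T}(v_i-u_j)}{\prod_{j'\in K\setminus j}(u_j-u_{j'})}.
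\]
The sum is a divided difference, so $F_{K,T}(\gamma)$ is a polynomial in $\gamma_1,\ldots,\gamma_{k-1}$ with coefficients in $R$. We prove the following result in \S 4.

\begin{thm}\label{thm: generators}
For all $n$ and $l$, the ideal $I(n,l)$ is generated by the coefficients of the polynomials $F_{K,T}(\gamma)$, where $T\subseteq[n]$ is arbitrary and $K\subseteq[l]$ is a nonempty set with $\binom{|K|+1}{2}\leq n+1$.
\end{thm}

When $|K|=1$ these are the products of linear forms in Theorem \ref{thm: haiman cases}. For $n\ge 2$ the inequality forces $|K|\leq\sqrt{2n}$.

The parameter $\gamma$ has a geometric meaning, which allows us to say exactly how redundant this generating set is. Let $C_k$ be the variety of ideals $\mathfrak a\subseteq\langle x,y\rangle$ with $\CC[x,y]/\mathfrak a\cong\CC[t]/\langle t^k\rangle$. It is smooth of dimension $k-1$, and its general point is $\langle x^k,\ y-\gamma(x)\rangle$. Let $\omega$ be its canonical bundle, let $\GG$ be the rank two bundle with fibers $\mathfrak a/\langle x,y\rangle\mathfrak a$, and put
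\[
M(n,k)=\Hom_{C_k}(\GG^{\otimes n},\omega).
\]

\begin{thm}\label{thm: minimal}
The space of minimal generators of the polygraph ideal is
\[
I(n,l)/\m I(n,l)\ \cong\bigoplus_{\emptyset\neq K\subseteq[l]}M(n,|K|)^*.
\]
Moreover, $M(n,k)\neq0$ if and only if $\binom{k+1}{2}\leq n+1$.
\end{thm}

Thus every set $K$ allowed in Theorem \ref{thm: generators} is needed. We will see that $M(n,k)$ contains the space of invariant jet differentials in two variables of order $k-1$ and weight $n+1-\binom{k+1}2$. Demailly \cite{demailly} introduced these spaces in order to study entire curves, and their structure is already intricate in orders four and five \cite{merker}. This helps to explain why the general pattern is not visible in Theorem \ref{thm: haiman cases}.

\begin{ex}\label{ex: small}
For $n=2,3,4$ the ideal $I(n,l)$ is minimally generated by $2^nl+(n-1)\binom l2$ forms of degree $n$. The ideal $I(5,l)$ is minimally generated by $32l+4\binom l2$ quintics and $5\binom l2+\binom l3$ sextics. The last $\binom l3$ of these are the polynomials $F_{K,\emptyset}(0)$ with $|K|=3$.
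\end{ex}

The general theorem of Derksen and Sidman \cite{derksen-sidman} bounds the degrees of the generators by $n^l$, the number of subspaces. For polygraphs there is a bound that does not depend on $l$.

\begin{cor}\label{cor: degrees}
If $n\geq2$, then $I(n,l)$ is generated in degrees at most $2n-2$. If $l\geq\sqrt{n+1}$, it has a minimal generator of degree $2n-O(n^{3/4})$.
\end{cor}

Our main tools are Haiman's theorems on the Hilbert scheme of points in the plane. They express the generators that involve all of $q_1,\ldots,q_k$ in terms of a cohomology group $H^{k-1}$ on the isospectral Hilbert scheme of the points $p_i$. We show that the same group can be computed on the isospectral Hilbert scheme of the points $q_j$. There it is the top cohomology group, which is spanned by residues at general points of $C_k$. These residues are the polynomials $F_{K,T}(\gamma)$.

In \S 2 we collect the facts that we need about depth, residues and Hilbert schemes. The two sets of points are exchanged in \S 3. We prove Theorem \ref{thm: generators} in \S 4. In \S 5 we prove Theorem \ref{thm: minimal} and Corollary \ref{cor: degrees} and verify Example \ref{ex: small}.

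\section{Homological machinery}

The material in this section is known. Varieties are irreducible and defined over $\CC$, and points need not be closed. Complexes are bounded, have coherent cohomology, and are regarded as objects of the derived category. For a complex $A$ and a point $z$, let $\tp_zA$ be the largest $i$ with $H^i(A)_z\neq0$. Let $\depth_zA$ be the least $i$ with $\Ext^i(\kappa(z),A_z)\neq0$, or equivalently the least $i$ with $H^i_{\m_z}(A_z)\neq0$ (see \cite{foxby-iyengar}).

The second part of the next lemma is the extension principle that underlies Deligne's perverse coherent sheaves \cite{arinkin-bezrukavnikov}. A related depth argument is used in \cite[\S 3]{haiman1}.

\begin{lem}\label{lem: extension}
Let $V$ be a smooth variety, let $Y\subset V$ be closed, and let $U=V\setminus Y$.
\begin{enumerate}
\item If $\depth_zA\geq r$ for all $z\in Y$, then $H^i_Y(V,A)=0$ for $i<r$.
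\item If $\depth_zB\geq\tp_zA+2$ for all $z\in Y$, then the restriction map $\Hom(A,B)\to\Hom(A|_U,B|_U)$ is bijective.
\end{enumerate}
Part {\rm(1)} holds on any Noetherian scheme.
\end{lem}

\begin{proof}
(1) The injective hull of $\kappa(z)$ does not occur in degrees less than $\depth_zA$ in a minimal injective resolution of $A$. So this resolution has no nonzero sections supported on $Y$ in degrees less than $r$.

(2) Let $H=\mathrm{R}\mathcal{H}om(A,B)$. The complex
\[
\mathrm{R}\!\Hom(\kappa(z),H_z)=\mathrm{R}\!\Hom(A_z,\mathrm{R}\!\Hom(\kappa(z),B_z))
\]
has no cohomology in degrees less than $\depth_zB-\tp_zA$. By (1), $H^0_Y(V,H)=H^1_Y(V,H)=0$. Hence $H^0(V,H)\to H^0(U,H)$ is bijective.
\end{proof}

\begin{lem}\label{lem: pushforward}
Let $\pi:X\to V$ be a projective birational morphism of varieties with $X$ Cohen--Macaulay, and let $z\in V$. Suppose that $\dim\pi^{-1}(z)\leq d$ and that the coherent sheaf $\FF$ has projective dimension at most $e$ at every point of $\pi^{-1}(z)$. Then
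\[
\tp_z\mathrm{R}\pi_*\FF\leq d\quad\text{and}\quad\depth_z\mathrm{R}\pi_*\FF\geq\codim z-d-e.
\]
\end{lem}

\begin{proof}
The first bound follows from the theorem on formal functions. If $\pi(w)=z$, then $\dim\OO_{X,w}\geq\codim z-d$. So $\depth_w\FF\geq\codim z-d-e$ by the Auslander--Buchsbaum formula. The local cohomology of $(\mathrm{R}\pi_*\FF)_z$ is the cohomology of $\FF$ on $X\times_V\Spec\OO_{V,z}$ with supports in the closed fiber. Now apply Lemma \ref{lem: extension} (1).
\end{proof}

Suppose that $\Gamma$ is cut out in an affine variety by a regular sequence $t_1,\ldots,t_d$, and that $g$ is a section of a coherent sheaf $\FF$. We write
\[
\gf{g}{t_1,\ldots,t_d}\in H^d_\Gamma(\FF)
\]
for the \v{C}ech class of $g/(t_1\cdots t_d)$. It depends only on $g$ modulo $\langle t_1,\ldots,t_d\rangle\FF$. If $t'_i=\sum_j m_{ij}t_j$ is another sequence generating the same ideal, then the \emph{transformation law} says that the class is unchanged when $t$ is replaced by $t'$ and $g$ by $\det(m_{ij})g$; see \cite{lipman}.

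\begin{lem}\label{lem: residue}
Let $Z$ be a projective variety of dimension $d$, let $C\subseteq Z$ be a nonempty smooth open set, and let $\FF$ be a coherent sheaf on $Z$.
\begin{enumerate}
\item There is an injective linear map
\[
H^d(Z,\FF)^*\longrightarrow\Hom_C(\FF,\Omega^d_C),\qquad\lambda\mapsto s_\lambda,
\]
with the following property. If $t_1,\ldots,t_d$ are local coordinates at a closed point $w\in C$ and $s_\lambda(g)=h\,dt_1\wedge\cdots\wedge dt_d$, then $\lambda$ takes the value $h(w)$ on the image of $\gf{g}{t_1,\ldots,t_d}$.
\item Let $\nu:\tilde Z\to Z$ be a resolution of singularities which is an isomorphism over $C$. If $s\in\Hom_C(\FF,\Omega_C^d)$ extends to a map $\nu^*\FF\to\Omega^d_{\tilde Z}$, then $s=s_\lambda$ for some $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By duality $H^d(Z,\FF)^*=\Hom(\FF,\omega_Z)$, where the dualizing sheaf $\omega_Z$ is torsion free and restricts to $\Omega^d_C$. So restriction to $C$ is injective. The formula is the residue theorem, which says that the composite $H^d_w(\omega_Z)\to H^d(Z,\omega_Z)\to\CC$ is the residue at $w$ \cite{lipman}.

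(2) Let $\lambda$ be the composite $H^d(Z,\FF)\to H^d(\tilde Z,\nu^*\FF)\to H^d(\tilde Z,\Omega^d_{\tilde Z})\to\CC$. The residue theorem on $\tilde Z$ shows that $s_\lambda$ and $s$ have the same value at every closed point of $C$.
\end{proof}

Let $H_n$ be the Hilbert scheme of $n$ points in $E$. The \emph{isospectral Hilbert scheme} $X_n$ is the reduced fiber product of $H_n$ and $E^n$ over $E^n/S_n$. It carries a universal quotient $\OO_{X_n}[x,y]\to B$, where $B$ is locally free of rank $n$. Let $Z_n\subset H_n$ be the reduced locus of subschemes supported at the origin.

\begin{thm}[Brian\c{c}on, Haiman]\label{thm: hilbert}\mbox{}
\begin{enumerate}
\item $Z_n$ is a projective variety of dimension $n-1$, and $C_n$ is a dense open subset of it.
\item $X_n$ is a Cohen--Macaulay variety, and $X_n\to E^n$ is projective and birational. The reduced fiber over a configuration with multiplicities $n_1,\ldots,n_r$ is $Z_{n_1}\times\cdots\times Z_{n_r}$.
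\item For $l\geq0$ and $i>0$ we have $H^i(X_n,B^{\otimes l})=0$. The natural map $R\to H^0(X_n,B^{\otimes l})$ is surjective with kernel $I(n,l)$.
\end{enumerate}
\end{thm}

Part (1) is proved in \cite{briancon}, part (2) in \cite[\S 3]{haiman1}, and part (3) is \cite[Theorem 2.1]{haiman2}. In (3) we put $I(n,0)=0$.

Let $\KK$ be the kernel of $\OO_{X_n}[x,y]\to B$, viewed as an ideal sheaf on $X_n\times E$. It is flat over $X_n$. Its restrictions to the fibers are ideals of $\CC[x,y]$, so it has projective dimension at most one. Let $\KK_{n,l}$ be the tensor product of the $l$ pullbacks of $\KK$ to $X_n\times E^l$. By flatness, it is an ideal sheaf and agrees with the derived tensor product. The $j$-th factor is trivial unless $q_j$ is one of the $p_i$. Hence the projective dimension of $\KK_{n,l}$ at any point is at most the number of $j$ for which $q_j\in\{p_1,\ldots,p_n\}$.

\section{Exchanging the two sets of points}

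Fix $n,k\geq1$, and let $V=E^n\times E^k=\Spec R$. In this section we build a complex from the ideals of polygraphs, and show that it can be computed on either $X_n$ or $X_k$.

For $K\subseteq[k]$, let $I_K\subset R$ be the ideal of the set on which $q_j\in\{p_1,\ldots,p_n\}$ for all $j\in K$. Thus $I_\emptyset=0$ and $I_{[k]}=I(n,k)$. Let $e_1,\ldots,e_k$ be the standard basis of $R^k$, and let $e_L$, for $L\subseteq[k]$, be the corresponding basis of $\bigwedge R^k$. Let $\partial$ be the Koszul differential with $\partial e_j=1$. Place $\bigwedge^rR^k$ in cohomological degree $k-1-r$, and consider the subcomplex
\[
D=\bigoplus_{L\subseteq[k]}I_{[k]\setminus L}\,e_L .
\]
It lies in degrees $0,\ldots,k-1$, and
\[
H^{k-1}(D)=I(n,k)\Big/\sum_jI_{[k]\setminus j},\qquad H^0(D)=J\cdot\partial e_{[k]}\cong J,
\]
where $J=\bigcap_{i,j}\langle x_i-a_j,\ y_i-b_j\rangle$. We are interested in the first of these modules. Notice that the second is symmetric in the two sets of points.

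\begin{lem}\label{lem: D}
The complex $D$ is the derived direct image of $\KK_{n,k}$ under the map $X_n\times E^k\to V$.
\end{lem}

\begin{proof}
Since $(\bigwedge R^k,\partial)$ is exact, $D$ is isomorphic in the derived category to the complex
\begin{equation}\label{eq: cube}
R\longrightarrow\bigoplus_{|K|=1}R/I_K\longrightarrow\bigoplus_{|K|=2}R/I_K\longrightarrow\cdots\longrightarrow R/I_{[k]}
\end{equation}
with $R$ in degree zero. On the other hand, $\KK_{n,k}$ is resolved by the tensor product over $\OO_{X_n}$ of the $k$ complexes $\OO_{X_n}[a_j,b_j]\to B$. By Theorem \ref{thm: hilbert} (3), the terms of this resolution have no higher cohomology, and their global sections form \eqref{eq: cube}.
\end{proof}

Now reverse the roles of the points. Let $X=E^n\times X_k$, let $\pi:X\to V$ be the natural map, and put
\[
\FF=\KK_{k,n},\qquad D'=\mathrm{R}\pi_*\FF.
\]
Let $V^\circ\subset V$ be the affine open set on which $a_1,\ldots,a_k$ are distinct from each other and from all of the $x_i$. Over $V^\circ$ the map $\pi$ is an isomorphism and $\FF=\OO$, so $D'|_{V^\circ}=\OO$. Also $I_K$ is the unit ideal on $V^\circ$ for $K\neq\emptyset$, so $D|_{V^\circ}\cong\OO\cdot\partial e_{[k]}=\OO$.

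\begin{prop}\label{prop: exchange}
There is an isomorphism $\theta:D'\to D$ which restricts to the identity of $\OO$ on $V^\circ$.
\end{prop}

\begin{proof}
At a point $z\in V$, divide $p_1,\ldots,p_n,q_1,\ldots,q_k$ into \emph{clusters} of equal points. Suppose that the cluster $c$ contains $n_c$ of the $p_i$ and $k_c$ of the $q_j$. Put
\[
\rho=\sum_c(n_c+k_c-1),\qquad d=\sum_{n_c>0}(n_c-1),\qquad e=\sum_{n_c>0}k_c.
\]
Then $\codim z\geq2\rho$ and $d+e\leq\rho$. Lemmas \ref{lem: pushforward} and \ref{lem: D} give
\begin{equation}\label{eq: bounds}
\tp_zD\leq d,\qquad\depth_zD\geq\codim z-d-e\geq\codim z-\rho .
\end{equation}

Let $Y$ be the closed set on which some cluster has $n_c\geq2$ and $k_c\geq2$. If $z\in Y$, then $e\geq2$, so $\tp_zD\leq\rho-2$ and $\depth_zD\geq\rho$. By symmetry $D'$ satisfies the same two inequalities. Hence Lemma \ref{lem: extension} (2) applies whenever $A,B\in\{D,D'\}$. It follows that any isomorphism between $D'$ and $D$ over $U=V\setminus Y$ extends to an isomorphism over $V$.

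Let $z$ be a closed point of $U$. On a component of the zero set of $I_K$ passing through $z$, each $q_j$ with $j\in K$ is equal to a point $p_i$ of its own cluster. So near $z$ the complex \eqref{eq: cube} is the tensor product over $\CC$ of the corresponding complexes for the pairs $(n_c,k_c)$. If $n_c=0$ or $k_c=0$, that complex has only one term. If $k_c=1$, it is a surjection. If $n_c=1$, then in the coordinates $p_i$ and $q_j-p_i$ it is a tensor product over $\CC$ of a polynomial ring and $k_c$ surjections. In each case it has cohomology only in degree zero. Thus $D|_U\cong J|_U$, and by symmetry $D'|_U\cong J|_U$. We take for $\theta$ the extension of the identity of $J|_U$.
\end{proof}

\section{The ideal of the polygraph}

We keep the notation of \S 3 and define
\[
G(n,k)=H^{k-1}(D)/\m H^{k-1}(D)=I(n,k)\Big/\Bigl(\m I(n,k)+\sum_jI_{[k]\setminus j}\Bigr).
\]
The usual decomposition into cross effects shows that these spaces account for all of the minimal generators.

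\begin{lem}\label{lem: splitting}
There is an isomorphism of graded vector spaces
\[
I(n,l)/\m I(n,l)\cong\bigoplus_{\emptyset\neq K\subseteq[l]}G(n,|K|).
\]
\end{lem}

\begin{proof}
The substitutions $\eta_j:q_j\mapsto p_1$ preserve $\m$ and $I(n,l)$, and they act on $I(n,l)/\m I(n,l)$ as commuting idempotents. If $|K|=k$, then $\prod_{j\notin K}\eta_j$ is a retraction onto a copy of $I(n,k)/\m I(n,k)$. Inside this copy, the common kernel of the $\eta_j$ with $j\in K$ is a complement to the sum of their images, so it is isomorphic to $G(n,k)$. These common kernels are the simultaneous eigenspaces of $\eta_1,\ldots,\eta_l$.
\end{proof}

Fix $T\subseteq[n]$ and $\gamma\in\CC^{k-1}$, and write $F=F_{[k],T}(\gamma)$. Our aim is to find the class on $X$ that corresponds to $F$ under $\theta$. Since $\theta$ is only explicit on an open set, we will work with classes supported on the smooth variety
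\[
\Gamma=\{u_1=u_2=\cdots=u_k\}\subseteq V,
\]
which has codimension $k-1$ and meets $V^\circ$. From now on $\pm$ denotes a sign that depends only on $k$.

\begin{lem}\label{lem: injective}
The restriction map $H^{k-1}_\Gamma(V,D)\to H^{k-1}_{\Gamma\cap V^\circ}(V^\circ,\OO)$ is injective.
\end{lem}

\begin{proof}
The kernel is a quotient of $H^{k-1}_{\Gamma\setminus V^\circ}(V,D)$. By Lemma \ref{lem: extension} (1), it is enough to show that $\depth_zD\geq k$ at each point $z\in\Gamma$ other than the generic point. If every $p_i$ is alone in its cluster, then $d=e=0$, and \eqref{eq: bounds} gives $\depth_zD\geq\codim z\geq k$.

Otherwise, at most $n-1$ clusters consist only of points $p_i$. If $r$ is the number of remaining clusters, then $\rho\geq n+k-(n-1)-r$. On the linear space of codimension $2\rho$ defined by the clusters, $\Gamma$ imposes $r-1$ further independent conditions. Therefore
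\[
\depth_zD\geq\codim z-\rho\geq\rho+r-1\geq k.\qedhere
\]
\end{proof}

Let $\Delta=\prod_{j<j'}(a_{j'}-a_j)$ and $A(x)=\prod_j(x-a_j)$, and put
\[
P(t)=\Delta\prod_{i\in T}A(x_i)\prod_{i\notin T}(v_i-t)\in R[t].
\]
For $Q\in R[t]$ and $K\subseteq[k]$, let $Q[K]\in R$ be the divided difference of $Q$ at the points $u_j$, $j\in K$, with $Q[\emptyset]=0$. When $K=[k]$ we have $P[K]=F$.

\begin{lem}\label{lem: koszul}
The polynomial $F$ lies in $I(n,k)$. Its class in $H^{k-1}(D)$ is the image of an element of $H^{k-1}_\Gamma(V,D)$ whose restriction to $V^\circ$ is
\begin{equation}\label{eq: fraction}
\pm\gf{P(u_1)}{u_2-u_1,\ldots,u_k-u_1}.
\end{equation}
\end{lem}

\begin{proof}
We claim that $P[K]\in I_K$ for every $K$. Consider the subspace on which $q_j=p_{f(j)}$ for $j\in K$, where $f:K\to[n]$. If $f$ is not injective, then $\Delta$ vanishes there. If $f$ takes a value $i\in T$, then $A(x_i)$ vanishes. In the remaining case the $u_j=v_{f(j)}$ are generically distinct roots of $P$. This proves the claim.

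Let $\delta$ be the Koszul differential on $\bigwedge R^k$ with $\delta e_j=u_j$. For $Q\in R[t]$ define an $R$-linear map by $\mu_Q(e_L)=Q[\,[k]\setminus L\,]\,e_L$. The Leibniz rule $(tQ)[K\cup j]=u_jQ[K\cup j]+Q[K]$, valid for $j\notin K$, says that
\begin{equation}\label{eq: leibniz}
\mu_Q\,\delta+\partial\,\mu_Q=\mu_{tQ}\,\partial .
\end{equation}
Let $N\subset R^k$ be spanned by $e_2-e_1,\ldots,e_k-e_1$. Then $\partial$ vanishes on $\bigwedge N$, and $(\bigwedge N,-\delta)$ is the Koszul complex on the regular sequence $u_1-u_2,\ldots,u_1-u_k$. With our grading its only cohomology is $\OO_\Gamma$, in degree $k-1$. By \eqref{eq: leibniz} and the claim, $\mu_P$ is a map of complexes $(\bigwedge N,-\delta)\to D$. The image of $1\in\OO_\Gamma$ is an element of $H^{k-1}_\Gamma(V,D)$ which maps to the class of $\mu_P(1)=F$.

Now restrict to $V^\circ$, where $D=\bigoplus_{r<k}\bigwedge^r\OO^k$. Write $P=P(u_1)+(t-u_1)Q$. For $w\in\bigwedge N$ put $h(w)=\mu_Q(e_1\wedge w)$, which lies in $D$ because $Q[\emptyset]=0$. Applying \eqref{eq: leibniz} to $e_1\wedge w$ gives
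\[
\mu_{(t-u_1)Q}(w)=\partial h(w)-h(\delta w).
\]
Hence $\mu_P$ is homotopic to $P(u_1)\mu_1$. The map $\mu_1$ is the projection of the Koszul complex onto its term $\bigwedge^{k-1}N=\OO\cdot\partial e_{[k]}$. This is the standard generator of $\Ext^{k-1}(\OO_\Gamma,\OO)$, whose class in local cohomology is the fraction with numerator $\pm1$. This gives \eqref{eq: fraction}.
\end{proof}

We turn to the other side of Proposition \ref{prop: exchange}. Let $\UU\subset X_k$ be the open set on which $1,x,\ldots,x^{k-1}$ is a basis of $B$. On $\UU$ the universal ideal is
\[
\langle A(x),\ y-c(x)\rangle,\qquad c(x)=c_0+c_1x+\cdots+c_{k-1}x^{k-1}.
\]
So $\UU$ is an affine space with coordinates $a_1,\ldots,a_k,c_0,\ldots,c_{k-1}$, and $b_j=c(a_j)$. The product
\[
g_T=\prod_{i\in T}A(x_i)\prod_{i\notin T}(y_i-c(x_i))
\]
is a section of $\FF$ on $E^n\times\UU$.

Let $\tilde\Gamma\subseteq E^n\times\UU$ be defined by $c_i=\gamma_i$ for $1\leq i\leq k-1$. The map $\pi$ takes $\tilde\Gamma$ isomorphically onto $\Gamma$, the inverse being given by $c_0=u_1$. As the image of a section of $\pi$ over a closed set, $\tilde\Gamma$ is closed in $X$. We therefore have a class
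\[
\xi=\gf{g_T}{c_1-\gamma_1,\ldots,c_{k-1}-\gamma_{k-1}}\in H^{k-1}_{\tilde\Gamma}(X,\FF).
\]

\begin{prop}\label{prop: match}
The map $\theta$ takes the image of $\xi$ in $H^{k-1}(X,\FF)$ to the class of $\pm F$ in $H^{k-1}(D)$.
\end{prop}

\begin{proof}
Since $\tilde\Gamma\subseteq\pi^{-1}(\Gamma)$, the class $\xi$ determines an element of $H^{k-1}_\Gamma(V,D')$. By Lemmas \ref{lem: injective} and \ref{lem: koszul}, it suffices to check that its restriction to $V^\circ$ is \eqref{eq: fraction}. On $\UU$ we have
\[
u_j-u_1=\sum_{i=1}^{k-1}(a_j^i-a_1^i)(c_i-\gamma_i),\qquad 2\leq j\leq k.
\]
The determinant of this system is $\Delta$, which is a unit on $V^\circ$. Moreover $y_i-c(x_i)=v_i-u_1$ on $\tilde\Gamma$, so $\Delta g_T=P(u_1)$ there. The result follows from the transformation law.
\end{proof}

The scheme-theoretic fiber of $\UU$ over the origin of $E^k$ is given by $a_1=\cdots=a_k=c_0=0$. It is a reduced affine space, consisting of the ideals $\langle x^k,\ y-\gamma(x)\rangle$. We call it the \emph{standard chart} of $C_k$, and we use $\gamma_1,\ldots,\gamma_{k-1}$ as coordinates on it. This chart and its image under the exchange of $x$ and $y$ cover $C_k$. On the standard chart $x^k$ and $y-\gamma(x)$ form a basis of $\GG$, so the $g_T$ restrict to a basis of $\GG^{\otimes n}$. An element $s\in M(n,k)$ is thus determined by the polynomials $s_T(\gamma)$ for which
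\[
s(g_T)=s_T(\gamma)\,d\gamma,\qquad d\gamma=d\gamma_1\wedge\cdots\wedge d\gamma_{k-1}.
\]

\begin{prop}\label{prop: dual}
There is an injective linear map $G(n,k)^*\to M(n,k)$ that sends $\lambda$ to the element $s$ with
\[
s_T(\gamma)=\pm\lambda\bigl(F_{[k],T}(\gamma)\bigr)\quad\text{for all }T\subseteq[n].
\]
In particular, the coefficients of the $F_{[k],T}(\gamma)$ span $G(n,k)$.
\end{prop}

\begin{proof}
The variety $V$ is affine and the fibers of $\pi$ have dimension at most $k-1$. So $H^{k-1}(X,-)$ is right exact, and $\theta$ identifies $G(n,k)$ with $H^{k-1}(X,\FF/\m\FF)$. The fiber $\pi^{-1}(0)$ is reduced along the standard chart, which is dense in it. Hence the top cohomology does not change if we restrict further to the reduced fiber $Z_k$. Extend $\GG$ to $Z_k$ as the restriction of $\KK$ to $Z_k\times\{0\}\subset X_k\times E$. Then $\FF|_{Z_k}=\GG^{\otimes n}$, and we obtain
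\begin{equation}\label{eq: top}
G(n,k)\cong H^{k-1}(Z_k,\GG^{\otimes n}).
\end{equation}
The restriction of $\xi$ to $Z_k$ is the fraction whose numerator is $g_T$ and whose denominators are the standard coordinates centered at the point $\gamma$. Now combine Proposition \ref{prop: match} with Lemma \ref{lem: residue} (1).
\end{proof}

It remains to bound $k$. Give the variables $x_i,a_j$ bidegree $(1,0)$ and the variables $y_i,b_j$ bidegree $(0,1)$. If $\gamma_i$ is given bidegree $(-i,1)$, then each $u_j$ and $v_i$ has bidegree $(0,1)$. So the coefficient of $\gamma^m=\prod\gamma_i^{m_i}$ in $F_{[k],T}(\gamma)$ has bidegree $(d_x,d_y)$, where
\begin{equation}\label{eq: bidegree}
d_x=\binom k2+k|T|+\sum_i im_i,\qquad d_y=n-k+1-|T|-\sum_im_i.
\end{equation}

\begin{lem}\label{lem: weights}
If $s\in M(n,k)$ and $\gamma^m$ occurs in $s_T$, then both of the numbers in \eqref{eq: bidegree} are at most $n-k+1$. In particular, $M(n,k)=0$ unless $\binom{k+1}2\leq n+1$.
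\end{lem}

\begin{proof}
The bound on $d_y$ is clear. The group $GL_2(\CC)$ acts on $M(n,k)$, and its diagonal torus preserves the standard chart. The weight of $\gamma_i$ is $(-i,1)$, the weight of $d\gamma$ is $(-\binom k2,k-1)$, and the weight of $g_T$ is $(k|T|,n-|T|)$. So the term of $s$ indexed by $T$ and $m$ has weight $(-d_x,-d_y)$. The component of $s$ of this weight is a nonzero element of $M(n,k)$. Exchanging $x$ and $y$ produces a nonzero element of weight $(-d_y,-d_x)$. The bound on the second number, applied to any term of that element, gives $d_x\leq n-k+1$. Since $d_x\geq\binom k2$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: generators}]
The polynomials in question lie in $I(n,l)$ by Lemma \ref{lem: koszul}. By induction on $l$, those with $j\notin K$ generate $I_{[l]\setminus j}$. By Proposition \ref{prop: dual}, the coefficients of the $F_{[l],T}(\gamma)$ span $G(n,l)$, and by Lemma \ref{lem: weights} this space is zero if $\binom{l+1}2>n+1$. The theorem follows from Nakayama's lemma.
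\end{proof}

\section{Minimal generators and jet differentials}

In this section we show that the map of Proposition \ref{prop: dual} is bijective, and we construct elements of $M(n,k)$. The difficulty is that $C_k$ is not complete, and its complement in $Z_k$ may have codimension one. The degree bound of Lemma \ref{lem: weights} turns out to exclude poles along this boundary. We will use the following consequence of \eqref{eq: bidegree}:
\begin{equation}\label{eq: total}
d_x+d_y=n+\binom{k-1}2+(k-1)|T|+\sum_i(i-1)m_i.
\end{equation}

\begin{prop}\label{prop: surjective}
The map $G(n,k)^*\to M(n,k)$ is an isomorphism.
\end{prop}

\begin{proof}
If $k\leq2$, then $C_k=Z_k$ and this is Serre duality. Suppose that $k\geq3$, and let $\nu:\tilde Z\to Z_k$ be a resolution which is an isomorphism over $C_k$. Let $s\in M(n,k)$. By \eqref{eq: top} and Lemma \ref{lem: residue} (2), it suffices to show that $s$ is regular at the generic point of each prime divisor of $\tilde Z$ in the complement of $C_k$.

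Let $\operatorname{ord}$ be the valuation of such a divisor, and let $O$ be its local ring. Exchanging $x$ and $y$ inverts $\gamma_1$, so we may assume that $\operatorname{ord}\gamma_1\geq0$. Put
\[
\varepsilon=\max_{2\leq i\leq k-1}\frac{-\operatorname{ord}\gamma_i}{i-1},
\]
so that $\operatorname{ord}\gamma_i\geq-(i-1)\varepsilon$ for all $i$. The generic point of the divisor does not map into the standard chart, so $\varepsilon>0$.

Over $O$, the sheaf $\nu^*\GG$ is generated by the classes of polynomials $g\in O[x,y]$ which lie in $\langle x^k,\ y-\gamma(x)\rangle$ over the fraction field. The class of such a polynomial is
\[
\alpha\cdot(y-\gamma(x))+\beta\cdot x^k,
\]
where $\alpha$ is the coefficient of $y$ in $g$, and $g(x,\gamma(x))\equiv\beta x^k$ modulo $x^{k+1}$. A monomial of $g$ of degree $r\geq2$ contributes to the coefficient of $x^i$ in $g(x,\gamma(x))$ an element of order at least $-(i-r)\varepsilon\geq-(i-2)\varepsilon$. Taking $i=k$, we find that
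\[
\operatorname{ord}\beta\geq-(k-2)\varepsilon .
\]
For $2\leq i<k$ the coefficient of $x^i$ is zero, so $\operatorname{ord}(\alpha\gamma_i)\geq-(i-2)\varepsilon$. Choosing $i$ to attain the maximum in the definition of $\varepsilon$, we find that
\[
\operatorname{ord}\alpha\geq\varepsilon.
\]
Finally, $d\gamma$ is the product of $\gamma_1\cdots\gamma_{k-1}$ and the form $\bigwedge d\gamma_i/\gamma_i$, which has at most a simple pole. So $\operatorname{ord}d\gamma\geq-\binom{k-1}2\varepsilon-1$.

The value of $s$ on a tensor product of $n$ such classes is a linear combination of the forms $\gamma^m\prod_{i\in T}\beta_i\prod_{i\notin T}\alpha_i\,d\gamma$, where $\gamma^m$ occurs in $s_T$. The order of such a form is at least
\[
\Bigl(n-(k-1)|T|-\sum_i(i-1)m_i-\tbinom{k-1}2\Bigr)\varepsilon-1=(2n-d_x-d_y)\varepsilon-1,
\]
by \eqref{eq: total}. Lemma \ref{lem: weights} gives $d_x+d_y<2n$. The order is therefore an integer greater than $-1$, and the form is regular.
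\end{proof}

Suppose that $k\geq2$. An \emph{invariant jet differential} of order $k-1$ and weight $w$ is a polynomial $Q(f)$ in the derivatives $f'(0),\ldots,f^{(k-1)}(0)$ of a germ $f:(\CC,0)\to(E,0)$, such that
\[
Q(f\circ\varphi)=\varphi'(0)^wQ(f)
\]
for every reparametrization $\varphi$ of $(\CC,0)$. We write $\mathcal E_{k-1,w}$ for the space of these polynomials \cite{demailly}.

The variety $C_k$ is the quotient of the space of $(k-1)$-jets with $f'(0)\neq0$ by the group of reparametrizations (see \cite{berczi}). The standard chart corresponds to the jets $(t,\gamma(t))$. Let $\OO(-1)$ be the pullback of the tautological line bundle under the map $C_k\to\PP^1$ which records the tangent direction. The jets with $f'(0)=0$ have codimension two, so $H^0(C_k,\OO(w))=\mathcal E_{k-1,w}$.

\begin{prop}\label{prop: jets}
Let $k\geq2$ and $w=n+1-\binom{k+1}2$. The elements $s\in M(n,k)$ with $s_T=0$ for all $T\neq\emptyset$ form a space isomorphic to $\mathcal E_{k-1,w}$. A nonzero invariant which is homogeneous of degree $r$ as a polynomial corresponds to a nonzero functional on the part of $G(n,k)$ of degree $2(n-k+1)-r$.
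\end{prop}

\begin{proof}
Taking the linear part of an equation defines a surjection from $\GG$ onto the bundle of conormal lines, which is isomorphic to $\OO(-1)$. On the standard chart its kernel is spanned by $x^k$. So the space in question is $\Hom(\OO(-n),\omega)$.

Write the curve $y=\gamma(x)$ as $x=\bar\gamma(y)$ in the other chart. Then $\gamma_1=1/\bar\gamma_1$, and for $i\geq2$ the coordinate $\gamma_i$ is the sum of $-\bar\gamma_i/\bar\gamma_1^{\,i+1}$ and a function of $\bar\gamma_1,\ldots,\bar\gamma_{i-1}$. Hence $d\gamma$ has a pole of order $2+3+\cdots+k$ along the fiber $\bar\gamma_1=0$ of $C_k\to\PP^1$, and no other zeros or poles. It follows that $\omega\cong\OO(1-\binom{k+1}2)$, which proves the first statement.

The element corresponding to $Q$ has $s_\emptyset(\gamma)=Q(t,\gamma(t))$. If $Q$ has degree $r$, then every monomial $\gamma^m$ of this polynomial satisfies $\sum(i-1)m_i=w-r$. By \eqref{eq: total}, the degree is $n+\binom{k-1}2+w-r=2(n-k+1)-r$.
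\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minimal}]
The decomposition follows from Lemma \ref{lem: splitting} and Proposition \ref{prop: surjective}. Lemma \ref{lem: weights} shows that $M(n,k)=0$ if $\binom{k+1}2>n+1$. The variety $C_1$ is a point, so $\dim M(n,1)=2^n$. If $k\geq2$ and $w=n+1-\binom{k+1}2\geq0$, then $\mathcal E_{k-1,w}$ contains the $w$-th power of a coordinate of $f'(0)$. So $M(n,k)\neq0$ by Proposition \ref{prop: jets}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: degrees}]
The space $G(n,1)$ lies in degree $n$. For $k\geq2$, Proposition \ref{prop: dual} and Lemma \ref{lem: weights} show that $G(n,k)$ lies in degrees at most $2(n-k+1)\leq2n-2$.

For the second statement we may assume that $n\geq8$. Choose $d\geq1$ as large as possible so that $k=\binom{d+2}2$ satisfies $k^2\leq n+1$. Then $k\leq l$. Evaluate the $k$ monomials of degree at most $d$ in $x$ and $y$ on a germ $f$, and let $W(f)$ be the Wronskian of the resulting functions at $t=0$. This is an invariant of order $k-1$, weight $\binom k2$ and degree $d(d+1)(d+2)/3$. It is nonzero, because for $f=(e^t-1,\ e^{(d+1)t}-1)$ the functions span the same space as $k$ distinct exponentials.

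Multiply $W$ by the $(n+1-k^2)$-th power of a coordinate of $f'(0)$. The product has weight $n+1-\binom{k+1}2$ and degree $r=O(d^3)=O(n^{3/4})$. By Proposition \ref{prop: jets}, the ideal $I(n,l)$ has a minimal generator of degree $2(n-k+1)-r=2n-O(n^{3/4})$.
\end{proof}

We conclude by verifying the numbers given in Example \ref{ex: small}.

\begin{ex}
When $k=2$ we have $C_2=\PP^1$. The bundle $\GG$ is an extension of $\OO(-1)$ by the square of the cotangent line $\OO(1)$, so $\GG\cong\OO(2)\oplus\OO(-1)$. Hence
\[
M(n,2)\cong\bigoplus_{T\subseteq[n]}H^0\bigl(\PP^1,\OO(n-3|T|-2)\bigr).
\]
By \eqref{eq: total}, each pair of points $q_j$ contributes $\binom nt(n-3t-1)$ minimal generators of degree $n+t$, for $0\leq t\leq(n-2)/3$.

If $n\leq4$, no set $K$ with more than two elements contributes. If $n=5$, the only other case is $k=3$. There Lemma \ref{lem: weights} forces $T=\emptyset$ and $m=0$. So $G(5,3)$ is one-dimensional, and it is spanned by the sextic
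\[
(a_2-a_1)(a_3-a_1)(a_3-a_2)\sum_{j=1}^3\frac{\prod_{i=1}^5(y_i-b_j)}{\prod_{j'\neq j}(b_j-b_{j'})}.
\]
\end{ex}

\end{document}
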